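\documentclass[aip,reprint,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Onset of extensive chaos in chains of excitable oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article proves that Alonso's ring of identical excitable oscillators with balanced interactions displays extensive spatio-temporal chaos, and locates its onset for weak coupling. Let $\gamma$ be the excitation parameter, $k$ the coupling strength, and $\omega_c$ the frequency at which the equilibria are created. As $k/\gamma\to0$, the absorbing phase of a large ring ends at $\omega=\omega_c-(2\pi^2+o(1))k^4/\gamma^3$. Below this value every solution converges to an equilibrium. In an open range above it, every binary space-time pattern appears in the sampled activity of some solution, and the topological entropy grows in proportion to the number of units. The admissible range of couplings does not shrink as the ring grows. The conjectured uniqueness of the stable equilibrium is also proved, for every coupling strength.
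\end{abstract}
\maketitle

\begin{quotation}
When does a network of excitable units stop coming to rest, and what does it do instead? Simulations of a balanced chain of phase oscillators show an abrupt change from quiescence to intricate patterns near a curve on which exponentially many equilibria are created. For weak coupling this change can be analyzed rigorously. It takes place slightly before the curve is reached, at the point where two simultaneous spikes can just carry a resting unit to its threshold. Past this point, a unit can be brought to threshold by its two neighbors firing in either order. This freedom is enough to write an arbitrary binary pattern into the activity of an arbitrarily long chain.
\end{quotation}

\section{Introduction}

Excitable units are common in physical and biological systems. In isolation they come to rest, while in networks they can sustain irregular activity. Alonso \cite{alonso} proposed a minimal setting for this phenomenon: a ring of identical Adler oscillators in which excitatory and inhibitory units alternate. His simulations revealed absorbing, complex and chaotic phases, with patterns that recall cellular automata. He showed that $2^N$ equilibria appear across an explicit curve, and observed that this curve roughly follows the edge of the absorbing phase. The existence of the phases rested on numerical evidence, as did the claim that exactly one equilibrium is stable.

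Later studies refined the phase diagram of this model using entropy estimates and information distances \cite{er18,er19,er24,ap26}. Chaos has also been found in small networks of theta neurons \cite{laing,pikovsky}, and extensive chaos in large balanced ones \cite{monteforte}. These findings are numerical. Proofs of space-time chaos exist for weakly coupled chaotic maps \cite{bs} and for Ginzburg-Landau equations, where Turaev and Zelik use widely separated, individually chaotic soliton pairs \cite{tz}. In Alonso's chain the units are not chaotic, and no localized chaotic building block is known. To my knowledge, positive entropy had not been proved for this model for any number of units.

The purpose of this article is to prove that the chain has an absorbing phase and an extensively chaotic phase, and that for weak coupling the two meet at an explicit threshold. Several established ideas are used. Pulse-coupled models arise from weakly coupled units near a saddle-node on a limit cycle \cite{ek,hi}. Solutions are assembled from pieces whose mismatches are then set to zero, as in Lin's method \cite{lin}, and are labeled by symbols, as near an anti-integrable limit \cite{aubry}. Choosing symbols so as to cancel a drift along neutral directions is an idea found in ref.~\cite{tz}. The new ingredients are a reduction to spike times that holds for all times and all ring sizes, and an arrangement of spikes for which the reduced equations can be solved on rings of any large size.

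Section II introduces the model. Section III states the results. Chaos is proved in Subsections III\,A and III\,B, the equilibria and the absorbing phase are treated in III\,C, and two-dimensional lattices in III\,D. Section IV discusses what remains open.

\section{The model}

The model \cite{alonso} is
\begin{equation}
\dot\theta_i=\omega+\gamma\cos\theta_i+k(-1)^i(\cos\theta_{i-1}+\cos\theta_{i+1}),\qquad i\in\mathbb Z/N\mathbb Z,
\label{model}
\end{equation}
with $N\ge4$ even and $\gamma,k>0$. The equilibria are created at $\omega_c=(\gamma^2+4k^2)/(\gamma+2k)$, and we assume $0\le\omega<\omega_c$ throughout. Define $\kappa$, $\delta\in(0,\pi/2]$, $\lambda\in(0,\pi)$ and $g$ by
\begin{equation}
\kappa=\frac k\gamma,\qquad \cos\delta=\frac{\omega}{\omega_c},\qquad \cos\lambda=\frac{1-2\kappa}{1+2\kappa}\cos\delta,\qquad g=\frac{2\pi\kappa^2}{\delta}.
\label{params}
\end{equation}
Let $f_i=\cos\theta_i+\cos\delta$ for odd $i$ and $f_i=\cos\theta_i+\cos\lambda$ for even $i$. In the proofs, time is measured in units of $1/\gamma$. System (\ref{model}) then reads
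\begin{equation}
\dot{\bm\theta}=(\bm I+\kappa\bm C)\bm f,\qquad (\bm C\bm f)_i=(-1)^i(f_{i-1}+f_{i+1}).
\label{vector}
\end{equation}
The matrix $\bm C$ is antisymmetric and has norm at most $2$. Hence $\bm I+\kappa\bm C$ is invertible, and the equilibria are the $2^N$ zeros of $\bm f$.

It will be convenient to separate the odd units $u_j=\theta_{2j-1}$ from the even units $v_j=\theta_{2j}$, with $j$ taken modulo $N/2$. Writing $p_j=f_{2j-1}$ and $q_j=f_{2j}$,
\begin{equation}
\dot u_j=p_j-\kappa(q_{j-1}+q_j),\qquad \dot v_j=q_j+\kappa(p_j+p_{j+1}).
\label{uv}
\end{equation}

The parameter $g$ has a simple meaning for weak coupling. An odd unit rests at $\pi-\delta$ and has its threshold at $\pi+\delta$. When it makes a full turn, or \emph{spike}, the even units relay a kick of about $2\pi\kappa^2=g\delta$ to the two nearest odd units. For $g<1$ two kicks cannot bridge the distance $2\delta$. For $1<g<2$ two kicks can, but one cannot.

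\section{Results}

The main result concerns the activity $\sin\theta_i$, sampled on a regular grid in space and time.

\begin{theorem}[Extensive chaos]
Let $1<g_1\le g_2<2$. There are $\kappa_0,c>0$ and $N_0$ such that the following holds whenever $\kappa\le\kappa_0$ and $g\in[g_1,g_2]$. There are a spacing $\ell\le N_0$ and a period $t_*>0$ such that, for every $N\ge N_0$ divisible by $4$ and every array $O_{i,n}\in\{-1,1\}$, some solution of (\ref{model}) satisfies
\begin{equation}
O_{i,n}\,\sin\theta_{1+i\ell}(nt_*)\ge\delta/2\qquad\text{for all }0\le i<\lfloor N/\ell\rfloor,\ n\ge0.
\label{pattern}
\end{equation}
The topological entropy of the flow satisfies $h_{\rm top}\ge cNk^2/\gamma$.
\end{theorem}

The order in $N$ is optimal. The entropy of a flow is at most the dimension times the Lipschitz constant of the field, which here gives $h_{\rm top}\le N(\gamma+2k)$.

\begin{theorem}[Absorbing phase]
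For every even $N\ge4$, all solutions of (\ref{model}) converge to equilibria in each of the following cases:

(a) $\tan\delta-\delta>\frac\pi2\left(\sqrt{1+4\kappa^2}-1\right)$, with $\kappa$ arbitrary;

(b) $g\le g_0<1$ and $\kappa\le\kappa_0$, where $\kappa_0>0$ depends only on $g_0$.

\noindent In both cases $h_{\rm top}=0$, and almost every solution converges to the same equilibrium.
\end{theorem}

\begin{theorem}[Equilibria]
For every $\kappa>0$ and every even $N\ge4$, all equilibria are hyperbolic. The number of unstable directions of $\bm\theta^*$ is the number of units with $\sin\theta_i^*<0$. Thus $\binom Nn$ equilibria have $n$ unstable directions, and exactly one is stable.
\end{theorem}

Theorems 1 and 2 meet at $g=1$. Put $W=2\pi^2k^4/\gamma^3$. For fixed $g$ and $\kappa\to0$ we have $\omega_c-\omega=\omega_c(1-\cos\delta)\sim W/g^2$. Therefore, for any small $\varepsilon>0$, all sufficiently small $k/\gamma$ and all sufficiently large $N$ divisible by $4$, the chain is
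\begin{equation}
\begin{aligned}
&\text{absorbing for} && 0\le\omega\le\omega_c-(1+\varepsilon)W,\\
&\text{extensively chaotic for} && \omega_c-(1-\varepsilon)W\le\omega\le\omega_c-(\tfrac14+\varepsilon)W.
\end{aligned}
\label{threshold}
\end{equation}

\subsection{Reduction to spike times}

Fix $g_*\in(1,2)$ and $\Pi\ge1$, and let $4$ divide $N$. In this subsection $o(1)$ refers to the limit $(\kappa,g)\to(0,g_*)$. Estimates may depend on $g_*$ and $\Pi$, and are uniform in everything else, including $N$. We use the slow time $\tau=\frac12t\sin\delta$, and a prime on a function of time denotes $d/d\tau$.

A \emph{timetable} $T$ assigns a spike time $T_{j,m}$ to unit $u_j$ for each integer $m$ with $j+m$ even. The spikes with a given $m$ form \emph{row} $m$. A timetable is \emph{admissible} if
\[
|T_{j,m}-m\Pi|\le\Pi,\qquad T_{j\pm1,m+1}\ge T_{j,m}+1 .
\]
These conditions define a convex set. For $j+m$ odd, the \emph{cell} $(j,m)$ is the interval between the consecutive spikes $T^\pm=T_{j,m\pm1}$ of $u_j$. It contains the spikes $T_{j\pm1,m}$ of the two neighbors, which we denote by $\tau_1\le\tau_2$. Define
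\[
s=2\artanh(g_*-1),\qquad \beta(L)=\artanh(g_*-1)-\artanh(g_*-\coth L)\quad(L\ge1).
\]
The function $\beta$ is positive and decreasing. It is analytic in $e^{-2L}$, with a simple zero at $e^{-2L}=0$. Differences of timetables, and families of functions $\phi_j$, are measured by
\[
\|T\|_m=\sum_{m'}e^{-\Pi|m-m'|}\max_j|T_{j,m'}|,\qquad \|\phi\|_m=\max_j\int e^{-|\tau-m\Pi|}|\phi_j(\tau)|\,d\tau .
\]

\begin{lemma}
There are functions $E_{j,m}$ on the admissible timetables, one for each cell, such that
\begin{equation}
E_{j,m}=o(1),\qquad |E_{j,m}(T)-E_{j,m}(\tilde T)|\le o(1)\,\|T-\tilde T\|_m ,
\label{Ebound}
\end{equation}
and with the following property. Suppose that every cell with $m\ge2$ satisfies $\tau_2-\tau_1\ge s/2$ and
\begin{equation}
\tau_2-\tau_1=s-\beta(\tau_1-T^-)-\beta(T^+-\tau_2)+E_{j,m}(T).
\label{law}
\end{equation}
Then (\ref{uv}) has a solution on $\tau>2\Pi$ for which, in each cell,
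\begin{equation}
\frac{\sin u_j(\tau)}{\delta}=o(1)+\begin{cases}\coth(\tau-T^-),& T^-+1\le\tau\le\tau_1-1,\\ \coth(\tau-T^+),&\tau_2+1\le\tau\le T^+-1.\end{cases}
\label{readout}
\end{equation}
\end{lemma}

Equation (\ref{law}) fixes the delay between the two neighbors but leaves their order free. This is the source of the entropy.

\medskip\noindent\emph{Proof. Step 1: coordinates.} We look for solutions of the form
\[
u_j=j\pi+y_j+\kappa^2(w_{j-1}+w_j),\qquad v_j=\pi-\lambda+\kappa(y_j+y_{j+1}-w_j).
\]
These solve (\ref{uv}) if $\dot y_j=p_j$ and $\dot w_j=-q_j/\kappa$. In slow time this means
\begin{equation}
y_j'=\frac{2(\cos u_j+\cos\delta)}{\sin\delta},\qquad w_j'=F(y_j+y_{j+1}-w_j),\qquad F(z)=\frac{2[\cos(\lambda-\kappa z)-\cos\lambda]}{\kappa\sin\delta}.
\label{yw}
\end{equation}
By (\ref{params}), $\lambda\sim\sqrt{8\kappa}$. Hence $F(z)=\Lambda[z+\mathcal N(z)]$, where $\Lambda=2\sin\lambda/\sin\delta\to\infty$, and $\mathcal N$ and its derivative are $O(\sqrt\kappa)$ on bounded sets. Let $\mathcal K$ be convolution with $\Lambda e^{-\Lambda\tau}1_{\tau>0}$. Its operator norm for $\|\cdot\|_m$ is at most $\Lambda/(\Lambda-1)\le2$. The equation for $w_j$ holds if
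\begin{equation}
w_j=\mathcal K\left[y_j+y_{j+1}+\mathcal N(y_j+y_{j+1}-w_j)\right].
\label{filter}
\end{equation}

Put $\epsilon=\tan(\delta/2)$ and $Y=\pi/(1+4\kappa^2)$, so that $\kappa^2/(2\epsilon)\to g_*/(2\pi)$ and $Y=\pi+O(\epsilon)$. In cell $(j,m)$ define $x$ and $\mu$ by
\[
y_j=mY+2\arctan(\epsilon x),\qquad \mu=\frac{\kappa^2}{2\epsilon}(w_{j-1}+w_j-4mY).
\]
Then $u_j=\pi+2\arctan(\epsilon x)+2\epsilon\mu$ modulo $2\pi$, and the equation for $y_j$ is exactly the Riccati equation
\begin{equation}
x'=(x\cos\epsilon\mu+\epsilon^{-1}\sin\epsilon\mu)^2-(\cos\epsilon\mu-\epsilon x\sin\epsilon\mu)^2 .
\label{riccati}
\end{equation}
This is a smooth field on the projective line, depending smoothly on $(\mu,\epsilon)$. At $\epsilon=0$ it becomes $x'=(x+\mu)^2-1$.

\medskip\noindent\emph{Step 2: trial solutions.} Let $\Phi(\tau)=Y\arctan(\tau/\epsilon)/\arctan(1/\epsilon)$ for $|\tau|\le1$, and $\Phi(\tau)=Y\,{\rm sign}\,\tau$ otherwise. Set
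\[
y_j^0=mY+\Phi(\tau-T^-)+\Phi(\tau-T^+)\ \text{ on cell }(j,m),\qquad w_j=\mathcal K(y^0_j+y^0_{j+1})+\rho_j .
\]
The unknown $\rho$ ranges over the set $\mathcal R$ of families with $|\rho_j|\le\kappa^{1/4}$ and Lipschitz constant at most $2\Lambda$. This set is convex, and complete for $\|\cdot\|_m$.

The function $\Psi=\mathcal K\Phi$ rises monotonically from $-Y$ to $Y$. Since $\Phi'$ is supported in $[-1,1]$ and concentrates at $0$, and since $\Lambda\to\infty$,
\begin{equation}
\int_{|\tau|>h}e^{|\tau|}\Psi'(\tau)\,d\tau=o(1)\qquad\text{for each fixed }h>0.
\label{tails}
\end{equation}
It follows that $\mu$ is bounded in the cell. Away from $T^\pm,\tau_1,\tau_2$ it converges uniformly to the step function $\mu_*$ that equals $-g_*$ before $\tau_1$, $0$ between $\tau_1$ and $\tau_2$, and $g_*$ after $\tau_2$.

Impose $y_j(T^\pm)=(m\pm1)Y$, that is, $x(T^\pm)=\pm\epsilon^{-1}\tan(Y/2)$. Solve (\ref{riccati}) forward from $T^-$ and backward from $T^+$, up to the midpoint $\tau_c=(\tau_1+\tau_2)/2$. Since $\mu-\mu_*\to0$ in $L^1$, Gronwall's inequality shows that both pieces are uniformly $o(1)$-close, on the projective line, to the corresponding solutions of $x'=(x+\mu_*)^2-1$.

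The forward limit solution has $x+\mu_*=-\coth(\tau-T^-)$ until $\tau_1$. It reaches $x(\tau_1)=g_*-\coth(\tau_1-T^-)$, which lies in a compact subset of $(-1,1)$. After that, $\artanh x$ decreases at unit speed. The backward piece is its mirror image under $(x,\mu,\tau)\mapsto(-x,-\mu,-\tau)$. Thus the mismatch $R=\artanh x(\tau_c-)-\artanh x(\tau_c+)$ satisfies
\begin{equation}
R=R_*+o(1),\qquad R_*=s-\beta(\tau_1-T^-)-\beta(T^+-\tau_2)-(\tau_2-\tau_1).
\label{mismatch}
\end{equation}
The pieces define functions $y_j$ that solve the first equation of (\ref{yw}), except for possible jumps at the midpoints.

\medskip\noindent\emph{Step 3: the shape of a spike.} Let $d_j=y_j-y_j^0$. We claim that
\begin{equation}
d_j=O(\epsilon),\qquad \|d-\tilde d\|_m\le O\!\left(\epsilon\log\tfrac1\epsilon\right)\left(\|T-\tilde T\|_m+\|\rho-\tilde\rho\|_m\right)
\label{shape}
\end{equation}
for any two sets of data $(T,\rho)$ and $(\tilde T,\tilde\rho)$. Join them by a straight segment, and let $\partial$ be the derivative along it at fixed $\tau$. In a given cell put
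\[
D=|\partial T^-|+|\partial T^+|+|\partial\tau_c|+\int_{T^-}^{T^+}|\partial\mu|\,d\tau .
\]
By symmetry it is enough to treat the forward piece. Write $h=\tau-T^-$ and $z=-1/x$. Then $z(T^-)=\epsilon\cot(Y/2)$ is positive and $O(\epsilon^2)$, and
\[
z'=Q(z,\mu)=(\cos\epsilon\mu-z\epsilon^{-1}\sin\epsilon\mu)^2-(z\cos\epsilon\mu+\epsilon\sin\epsilon\mu)^2 .
\]
For bounded $z$ we have $Q=1+O(|z|+\epsilon^2)$, $Q_\mu=O(|z|+\epsilon^2)$ and $Q_z=O(1)$. On a short fixed interval $0\le h\le h_0$, this equation and its variational equation give
\[
z\ge h/2,\qquad z=h+O(h^2+\epsilon^2),\qquad \partial z=-\partial T^-+O\big((h+\epsilon^2)D\big).
\]
On this interval
\[
y_j=mY-\pi+2\arctan(z/\epsilon),\qquad y_j^0=(m-1)Y+(2+O(\epsilon))\arctan(h/\epsilon),
\]
where the factor $2+O(\epsilon)$ is a constant. Moreover $(\epsilon^2+h^2)/(\epsilon^2+z^2)=1+O(h+\epsilon)$. Therefore $d_j=O(\epsilon)$ and
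\[
\partial d_j=\frac{2\epsilon\,\partial z}{\epsilon^2+z^2}+\frac{(2+O(\epsilon))\,\epsilon\,\partial T^-}{\epsilon^2+h^2}=O\!\left(\frac{\epsilon(h+\epsilon)}{\epsilon^2+h^2}\,D\right).
\]
The integral of this bound is $O(\epsilon\log\frac1\epsilon)D$.

Between $T^-+h_0$ and $\tau_c$, Step 2 shows that $x$ is bounded, so $\partial x=O(D)$. There $d_j=O(\epsilon)$ and $\partial d_j=O(\epsilon D)$. The motion of the endpoints of the piece contributes a further $O(\epsilon D)$ in $L^1$. Summing over cells with the weight $e^{-|\tau-m\Pi|}$, and using $\|\partial w\|_m\le O(\|\partial T\|_m)+\|\partial\rho\|_m$, proves (\ref{shape}).

\medskip\noindent\emph{Step 4: the even units.} Equation (\ref{filter}) now reads
\[
\rho_j=\mathcal K\left[d_j+d_{j+1}+\mathcal N(y_j+y_{j+1}-w_j)\right].
\]
The argument of $\mathcal N$ is bounded, so the bracket is $O(\sqrt\kappa)$ and the right side maps $\mathcal R$ into itself. By (\ref{shape}), its Lipschitz constant with respect to $(T,\rho)$ is $o(1)$ in each norm $\|\cdot\|_m$. Hence there is a unique fixed point $\rho[T]$, and
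\begin{equation}
\|\rho[T]-\rho[\tilde T]\|_m\le o(1)\,\|T-\tilde T\|_m .
\label{rho}
\end{equation}

\medskip\noindent\emph{Step 5: the derivative of the mismatch.} We show that, wherever $\tau_2-\tau_1\ge s/4$,
\begin{equation}
\partial R=\partial R_*+o(1)\|\partial T\|_m+O(\|\partial\rho\|_m).
\label{dR}
\end{equation}
Write (\ref{riccati}) as $\varphi'=\Gamma(\varphi,\mu)$ with $x=\tan\varphi$, and let $U(\tau)=\exp\int_\tau^{\tau_c}\Gamma_\varphi$. For the forward piece, the total derivative of $\varphi(\tau_c)$ along the segment is
\begin{equation}
\Gamma|_{\tau_c}\,\partial\tau_c-(U\Gamma)|_{T^-}\,\partial T^-+\int_{T^-}^{\tau_c}U\,\Gamma_\mu\,\partial\mu\,d\tau .
\label{variation}
\end{equation}
The functions $\varphi$ and $U$ are uniformly Lipschitz, and are $o(1)$-close to their counterparts in the limit problem. Also $\mu(\tau_c)=o(1)$, and at $x=\infty$ the limit field equals $1$ for every $\mu$. So the first two coefficients in (\ref{variation}) converge to those of the limit problem.

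The term $\partial\mu$ consists of a part due to $\partial\rho$, which contributes $O(\|\partial\rho\|_m)$, and of terms $-\frac{\kappa^2}{2\epsilon}\Psi'(\tau-T_\alpha)\,\partial T_\alpha$. There is one such term for each spike $\alpha$ of $u_{j\pm1}$, and two for each spike of $u_j$. By (\ref{tails}), all spikes other than $T^-$ and $\tau_1$ together contribute $o(1)\|\partial T\|_m$. So does the spike $T^-$, because the limit of $\Gamma_\mu$ vanishes at $x=\infty$.

In a fixed neighborhood of $\tau_1$ we have $\mu=-g_*/2+\frac{\kappa^2}{2\epsilon}\Psi(\tau-\tau_1)+o(1)$ uniformly. Taking the sum of the first two terms as the integration variable, the coefficient of $\partial\tau_1$ in the integral becomes
\[
-U(\tau_1)\int_{-g_*}^0\Gamma_\mu(\varphi(\tau_1),\mu)\,d\mu+o(1)=U(\tau_1)\left[\Gamma(\varphi(\tau_1),-g_*)-\Gamma(\varphi(\tau_1),0)\right]+o(1).
\]
Up to $o(1)$, this is the derivative of the limit solution with respect to its switching time. The backward piece is treated in the same way, and (\ref{dR}) follows.

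Finally, take $\rho=\rho[T]$ and set $E_{j,m}=\chi(\tau_2-\tau_1)(R-R_*)$. Here $\chi$ is a fixed smooth function equal to $0$ below $s/4$ and to $1$ above $s/2$. Integrating along the segment, (\ref{mismatch}), (\ref{rho}) and (\ref{dR}) give (\ref{Ebound}). The hypothesis of the lemma says that $R=0$ in all cells with $m\ge2$. The $y_j$ then have no jumps after $2\Pi$, and we have a solution of (\ref{yw}). In the ranges listed in (\ref{readout}), $\sin u_j=-\delta(x+\mu+o(1))$, and Step 2 gives the stated values. \hfill$\square$

\subsection{Construction of complex patterns}

If consecutive rows are far apart, (\ref{law}) says that each row is nearly a walk with steps $\pm s$. Two difficulties arise on a long ring. Each walk must close up exactly, and the small errors add up along it, so that rows could collide. We deal with the first by letting consecutive rows run close together in short \emph{contacts}, where the gap between them adjusts to absorb a mismatch. We deal with the second by choosing the signs of the steps.

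Let $r$ be a large odd integer and $\Pi=r^2$. In this subsection, constants and $O(\cdot)$ depend only on $g_*$. The limit $(\kappa,g)\to(0,g_*)$ is taken after $r$ has been fixed.

\medskip\noindent\emph{Contacts.} Let $N\ge4r^3$ and $n_0=\lfloor N/(4r^3)\rfloor$. For $0\le i<2n_0$ and $i+m$ even, contact $(i,m)$ consists of the spikes
\[
A_l=T_{ir^3+2l,\,m},\qquad B_l=T_{ir^3+2l+1,\,m+1},\qquad 0\le l\le r .
\]
Going around the ring, each row is in contact alternately with the next row and with the previous one. If $A_l$ and $B_l$ increase with $l$, the equations (\ref{law}) for the $2r$ cells of a contact have the form
\begin{equation}
\begin{aligned}
A_{l+1}-A_l&=s-\beta(B_l-A_{l+1})+e_l,\\
B_{l+1}-B_l&=s-\beta(B_l-A_{l+1})+\tilde e_l,
\end{aligned}\qquad 0\le l<r .
\label{contact}
\end{equation}
Each \emph{error} $e_l$ or $\tilde e_l$ is the value of $E$ in that cell minus the other $\beta$ term. For now we regard $A_0$, $A_r$ and the errors as given.

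Define $\hat\beta$ by $\hat\beta(L+s-\beta(L))=\beta(L)$. As $G\to\infty$, $e^{2G}\hat\beta(G)$ has a positive limit and $d\log\hat\beta/dG\to-2$. Let
\[
J=rs-(A_r-A_0)+\sum_le_l,\qquad \xi_l=\sum_{l'<l}(\tilde e_{l'}-e_{l'})-e_l,
\]
and determine $G$ from
\begin{equation}
\sum_{l=0}^{r-1}\hat\beta(G+\xi_l)=J .
\label{gap}
\end{equation}
Put $B_0=A_0+G$, and run the recursions (\ref{contact}) with $\hat\beta(G+\xi_l)$ in place of the $\beta$ term. By (\ref{gap}) they end at the given $A_r$. They also yield $B_l-A_{l+1}=G+\xi_l-s+\hat\beta(G+\xi_l)$, so that $\beta(B_l-A_{l+1})=\hat\beta(G+\xi_l)$. We have therefore solved (\ref{contact}).

The \emph{nominal} contact, marked by a bar, is the solution with no errors, $\bar A_0=(m+\frac12)\Pi$ and $J=2s+4$. Consider the convex set of data
\begin{equation}
|A_0-\bar A_0|\le s+1,\qquad|A_r-\bar A_r|\le s+1,\qquad\sum_l(|e_l|+|\tilde e_l|)\le\tfrac12 .
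\label{data}
\end{equation}
On this set $1\le J\le4s+7$. For large $r$, equation (\ref{gap}) thus has a unique solution $G=\frac12\log r+O(1)$, and differentiating it gives $|\partial G|\le|\partial J|+\max_l|\partial\xi_l|$. The derivative of $\hat\beta$ at $G+\xi_l$ is $O(1/r)$. Hence all $A_l$ and $B_l$ are Lipschitz functions of the data, with the errors measured by the sum of their absolute values, and with a constant \emph{independent of $r$}. In particular they stay within a distance $D_0$ of their nominal values, where $D_0\ge s+1$ is independent of $r$.

\medskip\noindent\emph{Paths.} The rest of row $m$ consists of \emph{paths}. A path starts at an end spike, $B_0$ or $B_r$, of a contact between rows $m-1$ and $m$. It runs along the row to an end spike, $A_r$ or $A_0$, of the adjacent contact between rows $m$ and $m+1$. Number its times $T_0,\dots,T_L$ in this direction, so that $r^3/3\le L\le2r^3$. Equation (\ref{law}) holds in its cells if
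\begin{equation}
T_{l+1}=T_l+\sigma_l(s+e_l),\qquad\sigma_l=\pm1,
\label{path}
\end{equation}
with $s+e_l>0$. Here the error $e_l$ is the value of $E$ in the cell minus both $\beta$ terms. Every cell belongs to exactly one path or contact.

Assign an arbitrary bit $b=\pm1$ to each path. The end values $\bar T_0=(m-\frac12)\Pi+O(r)$ and $\bar T_L=(m+\frac12)\Pi+O(r)$ are supplied by the nominal contacts. Define the nominal path by
\[
\bar T_l={\rm median}\left\{\bar T_0+ls,\ \ m\Pi-(s+2)b,\ \ \bar T_L-(L-l)s\right\}.
\]
It climbs for $O(r^2)$ steps, stays on a plateau whose height records the bit, and climbs again for the last $O(r^2)$ steps.

Let $\mathcal B$ be the box of timetables whose contact times are within $D_0$ of nominal, and whose other times are within $D_0+1$ of nominal. Moving away from a contact between rows $m$ and $m+1$, the nominal row $m$ descends and the nominal row $m+1$ climbs, each by $s$ every two sites, until they reach their plateaus. So, throughout $\mathcal B$, two spikes of these rows at adjacent sites are separated in time by at least
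\begin{equation}
\min\left\{\tfrac12\log r+sh,\ \Pi/3\right\}-O(1),
\label{separation}
\end{equation}
where $h$ is the number of sites to the nearest contact between the two rows. For large $r$, every timetable in $\mathcal B$ is therefore admissible.

\medskip\noindent\emph{Choice of signs.} Let $X_m$ collect the times in the contacts $(i,m)$ and the interior times of the paths of row $m$. Every spike belongs to exactly one $X_m$. Let $\bm e_m$ collect the errors of the same contacts and paths. We measure $X_m$ by the maximum norm, and $\bm e_m$ by the largest sum of absolute values over a single path or contact.

Suppose that a value $X^*_{m-1}$ in the box is given. It contains the starting times of the paths of row $m$. Run (\ref{path}) with zero errors, and choose each $\sigma_l$ so that $T_{l+1}$ is as close as possible to $\bar T_{l+1}$. The nominal increments lie in $[0,s]$, so the deviation $\Delta_l=|T_l-\bar T_l|$ satisfies
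\[
\Delta_{l+1}\le\max(\Delta_l,s)\ \text{ always},\qquad\Delta_{l+1}\le\max(\Delta_l-s,s)\ \text{ on the plateau}.
\]
Thus $\Delta_l\le D_0$ everywhere, and $\Delta_l\le s$ once $\lceil D_0/s\rceil$ steps of the plateau have been taken.

Now freeze these signs, and allow any $X_{m-1}$ and $\bm e_m$ with
\begin{equation}
|X_{m-1}-X^*_{m-1}|\le\tfrac12,\qquad|\bm e_m|\le\tfrac12 .
\label{slack}
\end{equation}
The deviations grow by at most $1$. In particular (\ref{data}) holds, and the contacts $(i,m)$ can be solved. This defines a map $X_m=\mathcal F_m(X_{m-1},\bm e_m)$ with values in the box. It is Lipschitz in each argument, with a constant $C_1$ independent of $r$ and $N$. Put $\Theta=\max(4C_1,4D_0+5)$.

\medskip\noindent\emph{Size of the errors.} The true errors are functions $\bm e_m=\mathcal E_m(X)$ of the whole timetable $X\in\mathcal B$, and do not involve the signs. By (\ref{separation}), each $\beta$ term in them is $O(r^{-1}e^{-2sh}+e^{-2\Pi/3})$, and so is its Lipschitz constant. In a contact, only terms of size $O(e^{-2\Pi/3})$ are counted as errors. The total over a path or contact is therefore $O(1/r)$, and it involves only $X_{m-2},\dots,X_{m+2}$. The terms $E_{j,m}$, at most $2r^3$ in number, obey (\ref{Ebound}).

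Choose $r$ large, with $e^\Pi\ge2\Theta$, and then take $(\kappa,g)$ close to $(0,g_*)$. For all $X,\tilde X\in\mathcal B$ we obtain
\begin{equation}
|\mathcal E_m(X)|\le\min\left(\tfrac12,\tfrac s4\right),\qquad
|\mathcal E_m(X)-\mathcal E_m(\tilde X)|\le\frac1{4C_1}\sup_{m'}\Theta^{-|m-m'|}|X_{m'}-\tilde X_{m'}| .
\label{errors}
\end{equation}
None of these choices depends on $N$ or on the bits.

\medskip\noindent\emph{Solution of the equations.} It remains to find signs and $X\in\mathcal B$ such that
\begin{equation}
X_m=\mathcal F_m\big(X_{m-1},\mathcal E_m(X)\big),\qquad m\ge1 .
\label{fixed}
\end{equation}
Let $X^0$ be the nominal timetable. We construct $X^M\in\mathcal B$ inductively, so that $X^M$ solves (\ref{fixed}) for $1\le m\le M$, is nominal for all other $m$, and satisfies
\begin{equation}
|X_m^M-X_m^{M-1}|\le2(D_0+1)\,\Theta^{m-M}.
\label{cauchy}
\end{equation}
Given $X^{M-1}$, choose the signs of row $M$ using $X^*_{M-1}=X^{M-1}_{M-1}$, and keep the earlier signs. Consider the timetables in $\mathcal B$ that are nominal outside $1\le m\le M$, with the distance $\max_m\Theta^{M-m}|X_m-\tilde X_m|$. In this space take the closed ball of radius $2(D_0+1)$ about $X^{M-1}$.

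For $X$ in the ball and $1\le m\le M$, the earlier instances of (\ref{cauchy}) give
\[
|X_{m-1}-X^{m-1}_{m-1}|\le2(D_0+1)\sum_{n\ge1}\Theta^{-n}\le\tfrac12 .
\]
So (\ref{slack}) holds, and the right side of (\ref{fixed}) defines a map from the ball into $\mathcal B$. By (\ref{errors}), its Lipschitz constant is at most $C_1/\Theta+\frac14\le\frac12$. It changes the center of the ball only in the component $M$, and by at most $D_0+1$. It is therefore a contraction of the ball into itself, and we take $X^M$ to be its fixed point.

By (\ref{cauchy}) each $X_m^M$ converges as $M\to\infty$, and by (\ref{errors}) the limit solves (\ref{fixed}). In the limit, the increments in (\ref{contact}) and the step lengths in (\ref{path}) are at least $\frac34s-O(1/r)\ge s/2$. Hence the hypothesis of Lemma 1 holds in every cell with $m\ge2$, and we obtain a solution of (\ref{model}).

\medskip\noindent\emph{Proof of Theorem 1.} For $0\le i<n_0$ and $n\ge0$, consider the spike at site $j=2ir^3+2\lfloor r^3/4\rfloor$ in row $m=2n+4$. These spikes belong to different paths, and each lies near the middle of its plateau. Give that path the bit $b=O_{i,n}$. The deviation from nominal there is at most $s+1$, so
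\[
1\le b\,(m\Pi-T_{j,m})\le2s+3 .
\]
The nearest spikes of $u_{j\pm1}$ occur at $(m\pm1)\Pi+O(1)$. By (\ref{readout}), $b\sin u_j(m\Pi)\ge\delta(1-o(1))\ge\delta/2$. After a translation in time, and a translation by an even number of units, this is (\ref{pattern}). In the original units, $\ell=4r^3$ and $t_*=4r^2/(\gamma\sin\delta)$.

Solutions whose arrays differ at one of the first $n$ sampling times are at distance at least $\delta$ at that time. There are $2^{n_0n}$ such arrays, so
\[
h_{\rm top}\ge\frac{\lfloor N/\ell\rfloor\log2}{t_*}\ge cN\frac{k^2}{\gamma}.
\]
This holds for all $(\kappa,g)$ near $(0,g_*)$. Finitely many such neighborhoods cover $\{0\}\times[g_1,g_2]$, which proves the theorem. \hfill$\square$

\subsection{Stability of equilibria and the absorbing phase}

\noindent\emph{Proof of Theorem 3.} The argument is that of the inertia theorem \cite{os}. By (\ref{vector}), the Jacobian at an equilibrium is $-(\bm I+\kappa\bm C)\bm S$, where $\bm S={\rm diag}(\sin\theta_i^*)$ is invertible. Let $\zeta$ be an eigenvalue with eigenvector $\bm z$. Multiply the eigenvalue equation by $(\bm S\bm z)^*$ and take real parts. Since $\bm C$ is antisymmetric,
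\[
({\rm Re}\,\zeta)\,\bm z^*\bm S\bm z=-|\bm S\bm z|^2\ne0 .
\]
So no eigenvalue is on the imaginary axis. This remains true as $\kappa$ is decreased to $0$ with $\bm S$ held fixed. The number of unstable eigenvalues is therefore the same as for $-\bm S$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 2(a).} We use a periodic Lyapunov function of the Bakaev-Guzh type \cite{leonov,sp}. Choose $\nu_i$ so that $f_i-\nu_i|f_i|$ has zero mean on the circle. For odd $i$, integration gives $\nu_i=\nu$, where
\[
1/\nu=1+\tfrac2\pi(\tan\delta-\delta).
\]
This expression increases with $\delta$, and $|\cos\lambda|\le\cos\delta$, so $|\nu_i|\le\nu$ for even $i$ as well. The function $V=\sum_i\int_0^{\theta_i}(f_i-\nu_i|f_i|)$ is well defined and $C^1$ on the torus. Antisymmetry gives $\bm f\cdot\dot{\bm\theta}=|\bm f|^2$ and $|\dot{\bm\theta}|\le\sqrt{1+4\kappa^2}\,|\bm f|$. Thus
\[
\dot V\ge\left(1-\nu\sqrt{1+4\kappa^2}\right)|\bm f|^2 .
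\]
Condition (a) says that the coefficient is positive. By LaSalle's principle every solution approaches the finite set $\bm f=0$, and hence one of its points. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 2(b).} Put $\eta=3\kappa^{2/3}$. Since $\tan\delta-\delta\ge\delta^3/3$, case (a) covers $\delta\ge\eta$. Assume then that $\delta\le\eta$, so that $\lambda\sim\sqrt{8\kappa}$. Here $o(1)$ refers to $\kappa\to0$, uniformly in $N$, $\delta$ and the solution. Let $I_j=-\kappa(q_{j-1}+q_j)$ be the input to $u_j$.

\emph{Step 1: the even units settle.} Since $|I_j|\le4\kappa$, we have $\dot u_j\le1+4\kappa+\cos u_j$. By comparison with this Adler equation, $u_j$ advances by at most $2\pi+O(\sqrt\kappa)\Delta t$ in a time $\Delta t$. Together with $p_j\ge-\delta^2/2$, this gives $|\int p_j\,dt|\le2\pi+O(\sqrt\kappa)\Delta t$. Hence, on every time interval,
\[
\Big|\Delta v_j-\int q_j\,dt\Big|\le4\pi\kappa+O(\kappa^{3/2})\Delta t .
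\]
Remove from the circle the points within $\kappa^{3/4}$ of $\pi\pm\lambda$. On the two remaining arcs, $|q_j|$ exceeds a constant multiple of $\kappa^{5/4}$. There $v_j$ drifts toward $\pi-\lambda$, and never retreats by more than $4\pi\kappa<\kappa^{3/4}$.

Consequently each $v_j$ either stays forever within $2\kappa^{3/4}$ of $\pi+\lambda$, or eventually stays within $2\kappa^{3/4}$ of $\pi-\lambda$. After shifting the origin of time we may assume that, for all $t\ge0$, $\sin v_j=\pm\lambda(1+o(1))$ with a fixed sign for each $j$, and that $I_j=O(\kappa^{9/4})$.

\emph{Step 2: the even units act as filters.} By (\ref{uv}), $\dot q_j=-\sin v_j\,[q_j+\kappa(p_j+p_{j+1})]$. Integrate this linear equation forward from $0$ if $\sin v_j>0$. Otherwise integrate it backward from $+\infty$, using that $q_j$ is bounded. This gives
\begin{equation}
|q_j(t)|\le\kappa\int_0^\infty H_j(t-t')\big(|p_j|+|p_{j+1}|\big)(t')\,dt'+2e^{-\lambda_-t}.
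\label{kernel}
\end{equation}
Here $\lambda_\pm=\lambda(1+o(1))$, and $H_j(t)$ equals $\lambda_+e^{-\lambda_-|t|}$ on one half-line and vanishes on the other. Its integral is $1+o(1)$.

Write $\langle\phi\rangle=\sum_j\int_0^{t_1}\phi_j\,dt$ and $P=\langle|p|\rangle$. Let $Z$ stand for any quantity that stays bounded as $t_1\to\infty$ along the given solution. By (\ref{kernel}), $\langle|I|\rangle\le O(\kappa^2)P+Z$.

\emph{Step 3: the input needed to cross the threshold.} For any arc $\mathcal A$, the function $1_{\mathcal A}-|\mathcal A|/2\pi$ has a periodic primitive. Hence
\begin{equation}
\langle1_{\mathcal A}(u)(p+I)\rangle=\frac{|\mathcal A|}{2\pi}\langle p+I\rangle+Z .
\label{arc}
\end{equation}
Apply this to the arc $\mathcal A_0=(\pi-\delta,\pi+\delta)$, on which $p<0$. With $P_-=\langle1_{\mathcal A_0}|p|\rangle$ we get
\begin{equation}
\langle1_{\mathcal A_0}I\rangle=P_-+\frac\delta\pi\big(P-2P_-+\langle I\rangle\big)+Z\ge\frac\delta\pi(1-o(1))P+Z .
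\label{needed}
\end{equation}

\emph{Step 4: the input available.} Bound $\langle1_{\mathcal A_0}|I|\rangle$ using (\ref{kernel}). The terms in which $p_{j\pm1}$ acts on $u_j$ total at most $2\kappa^2(1+o(1))P+Z$. The terms in which $p_j(t')$ acts on $u_j(t)$ are of two kinds.

Suppose first that $|u_j(t')-\pi|\ge2\eta$. While $|u_j-\pi|\le2\eta$, the speed of $u_j$ is at most $3\eta^2$. So $u_j(t)\in\mathcal A_0$ forces $|t-t'|\ge1/(3\eta)$. The kernels have mass $o(1)$ at such lags, because $\lambda/\eta\to\infty$.

Suppose next that $|u_j(t')-\pi|\le2\eta$. This set consists of three arcs of length $o(1)$, and $p_j$ has a constant sign on each. By (\ref{arc}), the part of $P$ accumulated there is $o(1)P+Z$.

Both kinds contribute $o(\kappa^2)P+Z$. Comparing with (\ref{needed}) and multiplying by $\pi/\delta$,
\[
(1-o(1))P\le g\,(1+o(1))P+Z .
\]
For $g\le g_0<1$ and small $\kappa$, it follows that $P$ is bounded. Then all $p_j$ are integrable, and by (\ref{kernel}) so are all $q_j$. Thus $\dot{\bm\theta}$ is integrable, and the solution converges to an equilibrium.

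In both cases of Theorem 2, Poincar\'e recurrence shows that every invariant probability measure is carried by equilibria, so $h_{\rm top}=0$ by the variational principle. By Theorem 3, the stable manifolds of all equilibria but one have measure zero. \hfill$\square$

\subsection{Extension to two-dimensional lattices}

Ref.~\cite{alonso} also considers a periodic $N\times N$ chessboard, in which unit $(i,j)$ is coupled to its four neighbors with strength $k(-1)^{i+j}$. Replace $k$ by $2k$ in $\omega_c$ and in (\ref{params}). The system then takes the form (\ref{vector}), again with an antisymmetric matrix of norm at most $2$. Only these properties were used for Theorems 2(a) and 3, so both hold for the lattice, with $N^2$ units.

The solutions that depend only on $i+j$ obey (\ref{model}) with coupling $2k$. Theorem 1 therefore gives the lattice an entropy at least proportional to its side $N$. Growth in proportion to its area is not proved here.

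\section{Conclusions}

Excitability and locally balanced interactions were proposed in ref.~\cite{alonso} as sufficient conditions for complex behavior. Theorem 1 confirms this for system (\ref{model}) in an open range of parameters. Equation (\ref{threshold}) also accounts for the imperfect agreement between the edge of the absorbing phase and the bifurcation curve: for weak coupling they are separated by $2\pi^2k^4/\gamma^3$ to leading order. Chaos sets in while all equilibria are still hyperbolic and one of them is stable. This agrees qualitatively with the patterns reported in ref.~\cite{alonso} for $k=1$ and $\gamma=2.5$ or $3$, which lie slightly below $\omega_c$.

Since the array in Theorem 1 is arbitrary, the space-time diagram of any binary cellular automaton on $\lfloor N/\ell\rfloor$ cells appears in the sampled activity of some solution. The whole diagram is encoded in the initial condition, so this does not show that the chain computes it.

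The results have three limitations. The bound $\kappa_0$ is not explicit, and the proof is not claimed to reach the couplings or sizes used in the simulations. Theorem 1 does not assert that the chaotic solutions attract a set of positive measure. Finally, it does not cover $g\ge2$, the region $\omega\ge\omega_c$, or rings whose size is not divisible by $4$. Describing the behavior of typical initial conditions just above $g=1$ is a natural next problem.

\end{document}
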